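\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.15in}}
\newcommand{\Max}[1]{{\sc MaxP$^{{#1}+}$PC}}
\newcommand{\Pack}[1]{{\sc ${#1}$-Packing}}
\newcommand{\rk}{\operatorname{rank}}

\title{Unbounded inapproximability of covering vertices by long paths\\ and of packing large connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Max{k} problem asks for vertex-disjoint paths, each with at least $k$ vertices, that cover as many vertices of a graph as possible.
Up to a factor of $2$, it is the problem of packing paths on $k$ vertices.
We prove that, unless P $=$ NP, neither problem has an approximation ratio independent of $k$,
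even if the polynomial running time may depend arbitrarily on $k$.
For some $c>0$ and every sufficiently large fixed $k$, both problems are NP-hard to approximate within $(\log\log^* k)^c$ on graphs of maximum degree $3$.
We then pass from paths to arbitrary connected patterns:
for every constant $C$, packing vertex-disjoint copies of $H$ is NP-hard to approximate within $C$ for all but finitely many connected graphs $H$.
Such hardness was known for $2$-connected patterns and for stars.
The main reduction hides a counter in the lengths of pendant paths,
by means of random sets of integers with indistinguishable subsets.

\paragraph{2012 ACM Subject Classification}{Theory of computation $\rightarrow$ Packing and covering problems}
\end{abstract}

\section{Introduction}
Covering a graph by vertex-disjoint paths is a basic generalization of the Hamiltonian path problem.
In the variant \Max{k}, only paths of order at least $k$ may be used, and the goal is to cover the maximum number of vertices.
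Kobayashi et al.~\cite{KLM22} proved that this is NP-hard for every fixed $k\ge4$.
Gong, Edgar, Fan, Lin and Miyano~\cite{GEF22} gave a local search algorithm with ratio $0.4394k+O(1)$, and a $2$-approximation for $k=4$.
Matching-based algorithms later reached the ratios $1.874$ for $k=4$~\cite{GCL23} and $2.511$ for $k=5$~\cite{GCL24}.
The paper~\cite{GEF22} ends by asking whether the problem is APX-hard for fixed $k$, and for non-trivial lower bounds on the ratio.
The basic issue is whether the ratio has to grow with $k$ at all.

This issue also arises in subgraph packing.
For a fixed graph $H$, the \Pack{H} problem asks for the maximum number of vertex-disjoint subgraphs isomorphic to $H$, not necessarily induced.
If $H$ is the path $P_k$ on $k$ vertices, its approximability agrees with that of \Max{k} up to a factor of $2$.
For connected $H$ on $k\ge3$ vertices, \Pack{H} is NP-hard~\cite{KH83} and APX-hard~\cite{Kan94} (see~\cite{MT07} for paths in bipartite graphs),
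and set packing yields the ratio $\frac{k+1}3+\epsilon$~\cite{Cyg13}.
Guruswami and Lee~\cite{GL15} proved that a ratio of $k/\operatorname{polylog}k$ is necessary when $H$ is $2$-connected, unless NP $\subseteq$ BPP,
and observed that stars are similarly hard.
They asked whether connectivity alone implies such hardness, and singled out paths.
The survey~\cite{FKLM20} describes the case of paths as wide open.
For the dual problem of hitting all $k$-vertex paths, Lee~\cite{Lee17} obtained the ratio $O(\log k)$.

Paths resist the usual reduction, in which two intended copies of $H$ share a vertex whenever they are in conflict.
If two paths of order $k$ meet in a single vertex, then their longer halves form another path of order at least $k$.
So every conflict creates an unintended solution.

Our first result (Theorem~\ref{thm:path}) is that \Max{k} and \Pack{P_k} are NP-hard to approximate within $(\log\log^*k)^{c}$,
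for an absolute constant $c>0$ and all sufficiently large fixed $k$, even on graphs of maximum degree $3$.
This answers the questions of~\cite{GEF22} for all large $k$.
The bound grows very slowly, but to our knowledge it is the first that tends to infinity, and it rules out every ratio independent of $k$.
The construction also shows, unconditionally, that the natural linear program has an unbounded integrality gap.

The reduction labels the terminals of a network with integers.
Pendant paths of suitable lengths force almost every long path to join a source to a sink whose label is no larger.
Each part of the network carries a set of integers, and the rank of the source label in this set acts as a counter.
A feasible path has to increase the counter many times, and the only economical way to do so is to follow an intended route for long stretches.
The sets come from Jakobsen's distributions with indistinguishable subsets~\cite{Jak15}, which were used for other purposes in~\cite{JSC16,GST22}.
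We also use two ideas from earlier hardness proofs:
sparsification to high girth by random matchings~\cite{GL15},
and the treatment of long detours by capacity and of short ones by girth~\cite{AZ06}.

Our second result (Theorem~\ref{thm:all}) covers all connected patterns.
For every $C$, \Pack{H} is NP-hard to approximate within $C$ for every sufficiently large connected $H$.
Hence, if P $\ne$ NP, a family of connected patterns admits a common constant ratio if and only if it is finite.
This settles the qualitative form of the question of Guruswami and Lee, though not the nearly linear bound they asked about.
We show that a large connected graph either has a rigid part, to which the usual reduction applies,
or has only a few long arms, which can be threaded through the network built for paths.

Section 2 collects notation and three tools.
Section 3 builds the network and proves the result for paths.
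Section 4 treats general connected patterns, and Section 5 lists the questions that remain.

\section{Preliminaries}
Graphs are finite, simple and undirected.
We write $n(G)$ for the order of $G$, $\alpha(G)$ for its independence number, and $[N]=\{1,\dots,N\}$.
A {\em $k$-path} has $k$ vertices, and the {\em length} of a path is its number of edges.
Disjoint means vertex-disjoint.
Let $\nu_H(G)$, $\nu_k(G)$ and $\mathrm{opt}_k(G)$ be the optima of \Pack{H}, \Pack{P_k} and \Max{k} on $G$.
A path of order $\ell\ge k$ contains $\lfloor \ell/k\rfloor\ge \ell/(2k)$ disjoint $k$-paths, so
\begin{equation}\label{eq:equiv}
k\,\nu_k(G)\le \mathrm{opt}_k(G)\le 2k\,\nu_k(G).
\end{equation}

A problem is {\em NP-hard to approximate within $C$} if computing a number between $\mathrm{opt}/C$ and $\mathrm{opt}$ in polynomial time implies P $=$ NP.
All our reductions are deterministic and start from the following theorem of Alon, Feige, Wigderson and Zuckerman.

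\begin{lemma}[\cite{AFWZ95}]\label{lem:mis}
There is $\gamma>0$ such that, for every sufficiently large fixed $d$,
it is NP-hard to approximate $\alpha(I)$ within $d^\gamma$ on graphs $I$ of maximum degree at most $d$.
\end{lemma}

Such a graph satisfies $n(I)\le(d+1)\alpha(I)$.
Put $\Delta(d)=8d(d+1)^2$.
The next lemma is a deterministic version of the sparsification in~\cite{GL15}.
It is essential that the degree bound does not depend on the girth.

\begin{lemma}\label{lem:sparse}
For all $d\ge1$ and $g\ge3$ there is an integer $b$ with the following property.
Given a graph $I$ of maximum degree at most $d$, one can construct in polynomial time
edge-disjoint graphs $I_0,\dots,I_{g-1}$ on $U=V(I)\times[b]$, each of maximum degree at most $\Delta(d)$, such that
\begin{itemize}
\parskip=0pt
\item[(i)] their union $I^*$ has no cycle of length at most $g$;
\item[(ii)] $\alpha(I^*)\ge b\,\alpha(I)$;
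\item[(iii)] $\alpha(I_j)\le 2b\,\alpha(I)$ for every $j$.
\end{itemize}
\end{lemma}
\begin{proof}
We first find a template that depends only on $d$ and $g$.
Let $q=d^2+1$, $\eta=1/(2d+2)$ and $D=2/\eta^2$, and let $b$ be a large multiple of $2d+2$.
Take $q$ classes of $b$ vertices.
For $0\le j<g$, let $F_j$ consist of $D$ independent uniformly random perfect matchings between every two classes.

Two given sets of size $\eta b$ in different classes are joined by no edge of $F_j$ with probability at most $(1-\eta)^{\eta bD}\le e^{-2b}$.
There are at most $gq^24^b$ choices of $j$ and the sets.
So with probability tending to $1$ as $b\to\infty$, all such pairs are joined in every $F_j$.
For $2\le\ell\le g$, the expected number of cycles of length $\ell$ in the multigraph $\bigcup_jF_j$ is at most $(qb)^\ell(gD)^\ell(b-g)^{-\ell}$, which stays bounded.
Thus for large $b$ there is an outcome in which all the pairs are joined and there are at most $\eta b$ of these cycles.
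Delete one edge from each cycle.
Each class contains at most $\eta b$ ends of deleted edges.
Hence any two sets of size at least $2\eta b=b/(d+1)$ in different classes are still joined in every $F_j$.

Now color $I$ greedily by $\chi:V(I)\to[q]$ so that distinct vertices at distance at most $2$ receive distinct colors.
Join $(u,x)$ and $(v,y)$ in $I_j$ if $uv\in E(I)$ and $F_j$ joins the $x$-th vertex of class $\chi(u)$ to the $y$-th vertex of class $\chi(v)$.
These graphs are edge-disjoint and have maximum degree at most $dD=\Delta(d)$.
By the choice of $\chi$, a cycle of $I^*$ maps to a closed non-backtracking walk of the same length in the template, which proves (i).
The product of an independent set of $I$ with $[b]$ gives (ii).
Finally, let $S$ be independent in $I_j$.
The vertices $u$ with $|S\cap(\{u\}\times[b])|\ge b/(d+1)$ are independent in $I$.
So $|S|\le b\alpha(I)+bn(I)/(d+1)\le2b\alpha(I)$.
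\end{proof}

For a finite set $Y$ of integers, let $\partial_iY$ be $Y$ without its $i$-th smallest element.
The following lemma restates Jakobsen's construction~\cite{Jak15}; see also~\cite{GST22}.
We include a proof to keep track of the range.

\begin{lemma}\label{lem:sets}
For all integers $\ell,K\ge2$ there are an integer $N$ with $\log^*N=O(\ell+K)$, a finite nonempty set $\Omega$,
and $\ell$-element sets $Y_\omega\subseteq[N]$ for $\omega\in\Omega$, with the following property.
For every $p\in[\ell-1]$ there is an injection $\pi_p$ into $\Omega$, defined on all but at most $\frac{2\ell}K|\Omega|$ elements of $\Omega$, such that
\[
\partial_{p+1}Y_\omega=\partial_pY_{\pi_p(\omega)}.
\]
\end{lemma}
\begin{proof}
By induction on $j$, we construct a random $j$-element set $X$, with finite support and rational probabilities,
such that any two of $\partial_1X,\dots,\partial_jX$ have total variation distance at most $2j/K$.
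For $j=1$ take $X=\{1\}$.

Suppose that $X\subseteq[N]$ has been constructed.
For any fixed set $A=\{x_1<\dots<x_m\}\subseteq[N]$, choose independently $z_0$ uniform in $[K^{N+1}]$ and $z_i$ uniform in $[K^{x_i}]$, and put
\[
F(A)=\{z_0,\ z_0+z_1,\ \dots,\ z_0+\dots+z_m\}\subseteq[K^{N+2}].
\]
Deleting the first element replaces $z_0,z_1$ by their sum, which is within distance $1/K$ of $z_0$.
Deleting the $i$-th element, for $2\le i\le m$, replaces $z_{i-1},z_i$ by their sum, which is within distance $1/K$ of $z_i$.
Deleting the last element just drops $z_m$.
So $\partial_iF(X)$ is within distance $1/K$ of $F(\partial_{\max\{i-1,1\}}X)$.
Applying $F$ does not increase distances, so $F(X)$ completes the induction step.
The first step gives the range $K^3$, and every later step increases $\log^*N$ by $O(1)$.

Write the set obtained for $j=\ell$ as $Y_\omega$, with $\omega$ uniform in a finite set $\Omega$.
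For each set $Z$, match as many $\omega$ with $\partial_{p+1}Y_\omega=Z$ as possible to distinct $\omega'$ with $\partial_pY_{\omega'}=Z$.
The unmatched fraction equals the total variation distance.
\end{proof}

\section{A $(\log\log^*k)^{\Omega(1)}$ lower bound for \Max{k}}
Fix $d$, let $I$ be a graph of maximum degree at most $d$, and write $\alpha=\alpha(I)$ and $\Delta=\Delta(d)$.
Put
\[
R=(d+1)(2\Delta+2),\quad g=2R+1,\quad Q=(R+2)(g\Delta)^{R+1},\quad T=4(Q+1),\quad M=RT/4.
\]
Take $b$, $U$, $I_0,\dots,I_{g-1}$ and $I^*$ from Lemma~\ref{lem:sparse}.
Take $N$, $\Omega$, $Y_\omega$ and $\pi_p$ from Lemma~\ref{lem:sets} with $\ell=Q+T$ and $K=4\ell T$,
so that each $\pi_p$ is undefined on at most $|\Omega|/(2T)$ elements.
Let $y_i(\omega)$ be the $i$-th smallest element of $Y_\omega$, and let $\kappa=b|\Omega|$.
The numbers $M$, $N$, $T$ and $\kappa$ depend only on $d$.

The graph $I^*$ has maximum degree at most $g\Delta$.
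By greedy coloring, we assign to each $u\in U$ an {\em offset} $o(u)\in[Q]$, divisible by $R+2$,
so that distinct vertices at distance at most $R$ in $I^*$ have distinct offsets.

\begin{definition}
{\em (Base network)}
For each $u\in U$ take a path, the {\em wire} $u$, divided into consecutive {\em segments} $S(u,0),\dots,S(u,T)$ of $2\Delta+2$ vertices each.
The edge between $S(u,t)$ and $S(u,t+1)$ is the {\em link} $(u,t)$, and its {\em position} is $o(u)+t$.
The inner vertices of each segment are paired into $\Delta$ disjoint edges, called {\em slots}.
For every $t$ and every edge $uv$ of $I_{t\bmod g}$, identify a slot of $S(u,t)$ with a slot of $S(v,t)$, using no slot twice.
The resulting graph is $B$, and its {\em layer} $B_t$ is the union of the segments $S(u,t)$, $u\in U$.
\end{definition}

The ends of a shared slot have degree $3$, and all other vertices have degree at most $2$.

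\begin{lemma}\label{lem:local}
Let $W$ be a non-backtracking walk in $B$ with at most $R$ edges.
Suppose that its first and last edges are links whose positions differ by at most $2$.
Then $W$ is a subpath of a wire.
\end{lemma}
\begin{proof}
Let the links be $(u,t)$ and $(u',t')$.
Since $|t-t'|<R$, we have $|o(u)-o(u')|<R+2$, and therefore $o(u)=o(u')$.
Distinct wires with a common vertex are adjacent in $I^*$.
So $W$ lies in the wires of the ball of radius $R$ around $u$ in $I^*$, and $u'$ belongs to this ball.
By the choice of offsets, $u'=u$.

By Lemma~\ref{lem:sparse}(i), the ball induces a tree.
The walk stays within $g$ consecutive layers, and in these layers each edge of the tree causes at most one identification of slots.
Hence the wires of the ball, restricted to these layers, form a forest.
A non-backtracking walk in a forest is the unique path between its ends, and here this path lies on the wire $u$.
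\end{proof}

\begin{definition}
{\em (Labeled network)}
The graph $J$ contains a copy $B_{t,\omega}$ of $B_t$ for every $t$ and every $\omega\in\Omega$.
For each link $(u,t)$, of position $p$, and each $\omega$ in the domain of $\pi_p$, a copy of that link joins $B_{t,\omega}$ to $B_{t+1,\pi_p(\omega)}$.
The first vertex of $S(u,0)$ in $B_{0,\omega}$ is a {\em source} with {\em label} $y_{o(u)}(\omega)$.
The last vertex of $S(u,T)$ in $B_{T,\omega}$ is a {\em sink} with label $y_{o(u)+T}(\omega)$.
\end{definition}

The graph $J$ has maximum degree at most $3$, and its sources and sinks have degree $1$.
Forgetting $\omega$ projects $J$ to $B$.
Distinct edges at a vertex have distinct projections, so paths project to non-backtracking walks.
A {\em track} is a path of $J$ that projects onto a whole wire.
It joins a source to a sink and has length $\lambda=(T+1)(2\Delta+2)-1$.

For $a\in[N]$, let $\rk_a(\omega)$ be the number of elements of $Y_\omega$ that are at most $a$.
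The next lemma says that a link can change a rank only when that rank is next to the position of the link.

\begin{lemma}\label{lem:rank}
Let $\omega'=\pi_p(\omega)$. Then $y_{p+1}(\omega')=y_p(\omega)$.
Moreover, for every $a$, either $\rk_a(\omega')=\rk_a(\omega)$, or $\rk_a(\omega')=\rk_a(\omega)+1\in\{p,p+1\}$.
\end{lemma}
\begin{proof}
Both $y_p(\omega)$ and $y_{p+1}(\omega')$ are the $p$-th element of $\partial_{p+1}Y_\omega=\partial_pY_{\omega'}$.
So $Y_{\omega'}$ arises from $Y_\omega$ by replacing $y_{p+1}(\omega)$ with the smaller number $y_p(\omega')$.
The rank of $a$ changes only if $y_p(\omega')\le a<y_{p+1}(\omega)$.
It then increases by one, from a value at most $p$ to a value at least $p$.
\end{proof}

\begin{lemma}\label{lem:tracks}
The two ends of a track have the same label.
Every wire is the projection of at least $|\Omega|/2$ disjoint tracks, and $J$ contains at least $\kappa\alpha/2$ disjoint tracks.
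Also, $n(J)\le5M\kappa\alpha$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:rank}.
Following a wire from $B_{0,\omega}$ means applying $T$ of the injections $\pi_p$ in turn.
This fails for at most $T\cdot|\Omega|/(2T)$ values of $\omega$, and the other values give disjoint tracks.
The wires of an independent set of $I^*$ are disjoint, so Lemma~\ref{lem:sparse}(ii) gives $b\alpha|\Omega|/2$ disjoint tracks.
Finally, $n(J)\le(T+1)(2\Delta+2)\kappa\,n(I)\le(T+1)R\kappa\alpha\le5M\kappa\alpha$.
\end{proof}

Let $J^m$ consist of $m$ disjoint copies of $J$, with the $m$ copies of each sink made pairwise adjacent.
A path of $J^m$ is {\em admissible} if it has order at most $M$ and runs from a source, of label $a$ say, to a sink of label at most $a$.

\begin{lemma}\label{lem:sound}
Any collection of disjoint admissible paths in $J^m$ has at most $5m\kappa\alpha$ members.
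\end{lemma}
\begin{proof}
We first show that an admissible path $P$ contains at least $T/2$ whole copies of segments.
Let $a$ be the label of its source, and give each vertex of a copy of $B_{t,\omega}$ the rank $\rk_a(\omega)$.
The first vertex of $P$ has rank at most $Q$, and the last has rank greater than $T$.
The rank changes only across links, and by at most one.
For $Q<\rho\le T$, let $e_\rho$ be the edge by which $P$ first reaches rank $\rho$.
These edges occur on $P$ in order, and by Lemma~\ref{lem:rank}, $e_\rho$ is a link of position $\rho-1$ or $\rho$.

For $Q<\rho<T$, let $P_\rho$ be the subpath that starts with $e_\rho$ and ends with $e_{\rho+1}$.
There are $3T/4$ such subpaths, and their interiors are disjoint.
At most $M/R=T/4$ of them have more than $R$ edges.
Consider one of the others, and let $e_\rho$ be a copy of the link $(u,t)$.
Then $t\le\rho-o(u)\le T-R-2$.
So $P_\rho$ reaches no sink and stays in one copy of $J$.
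By Lemma~\ref{lem:local} it projects onto a subpath of a wire.
This subpath begins and ends with distinct links, so the interior of $P_\rho$ contains a whole copy of a segment.
This proves the claim.

Now take disjoint admissible paths, and fix one of the $m(T+1)|\Omega|$ copies of layers, say a copy of $B_t$.
The segments of this copy that lie wholly on the paths form an independent set of $I_{t\bmod g}$,
because two segments with a common slot would create a vertex of degree $3$ in the union of the paths.
By Lemma~\ref{lem:sparse}(iii) there are at most $2b\alpha$ of them.
Hence the number of paths is at most $m(T+1)\cdot2\kappa\alpha/(T/2)\le5m\kappa\alpha$.
\end{proof}

It remains to express the comparison of labels by path orders.

\begin{theorem}\label{thm:path}
There is an absolute constant $c>0$ such that, for every sufficiently large fixed $k$,
both \Max{k} and \Pack{P_k} are NP-hard to approximate within $(\log\log^*k)^c$ on graphs of maximum degree $3$.
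\end{theorem}
\begin{proof}
Put $w(a)=(2M)^{N+1-a}$ for $a\in[N]$, and $k_0(d)=8Mw(1)$.
Let $k\ge k_0(d)$ and $k'=\lfloor k/2\rfloor$.
We obtain $G$ from $J^2$ as follows.
At every source of label $a$, attach a pendant path with $k'-w(a)$ new vertices, a {\em leg} of label $a$.
For every sink of label $a$, subdivide the edge between its two copies by $2w(a)$ new vertices, a {\em bridge} of label $a$.
The graph $G$ has maximum degree at most $3$, and for fixed $k$ it is built in polynomial time.
We claim that
\begin{equation}\label{eq:path}
\tfrac12\kappa\alpha\le\nu_k(G)\le20\kappa\alpha.
\end{equation}

The two copies of a track, together with their bridge and their two legs, form a path of order $2k'+2(\lambda+1)\ge k$.
Lemma~\ref{lem:tracks} therefore gives the lower bound.

For the upper bound, call the vertices of $J^2$ {\em core} vertices.
In a collection of disjoint $k$-paths, at most $2n(J)/M\le10\kappa\alpha$ have more than $M$ core vertices.
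Let $P$ be one of the others.
It is too long to lie inside a leg or a bridge, so it contains a core vertex next to each leg or bridge that it meets.
Thus it meets at most $M$ bridges, and it meets at most two legs.
If it met at most one leg, we would have $n(P)\le k'+M+2Mw(1)<k$.
So it meets two legs, of labels $a\le a'$.
If all bridges met by $P$ had labels greater than $a$, they would contribute at most $w(a)$ vertices in total, and
\[
n(P)\le(k'-w(a))+(k'-w(a'))+M+w(a)<k.
\]
Hence $P$ contains a source of label $a$ and a sink of label at most $a$.
The core vertices of the subpath between them form an admissible path in $J^2$.
By Lemma~\ref{lem:sound} there are at most $10\kappa\alpha$ such paths $P$, which proves Eq.~(\ref{eq:path}).

By Eqs.~(\ref{eq:equiv}) and (\ref{eq:path}), approximating either problem within $C$ approximates $\alpha$ within $80C$.
So for large $d$ and $k\ge k_0(d)$, Lemma~\ref{lem:mis} gives hardness within $d^\gamma/80$.
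We have $R=O(d^4)$ and $T\le2^{O(d^5)}$, and Lemma~\ref{lem:sets} then gives $\log^*k_0(d)\le2^{O(d^5)}$.
For a given large $k$ we may therefore take $d=\Omega((\log\log^*k)^{1/5})$, and the theorem holds for any $c<\gamma/5$.
\end{proof}

The linear relaxation of \Pack{P_k} puts nonnegative weights on the $k$-paths, with total weight at most $1$ at each vertex.

\begin{corollary}
The integrality gap of this relaxation is $\Omega((\log\log^*k)^{1/5})$, even for half-integral solutions on graphs of maximum degree $3$.
\end{corollary}
\begin{proof}
Take $I=K_{d+1}$, so that $\nu_k(G)\le20\kappa$.
The tracks of all the wires give at least $(d+1)\kappa/2$ paths of order $k$, and each vertex lies on at most two of them.
Give each the weight $\frac12$.
\end{proof}

\section{An unbounded lower bound for \Pack{H}}
Let $H$ be connected.
Its {\em blocks} are its maximal $2$-connected subgraphs and its cut edges.
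A path that leaves a block never returns to it.
The {\em depth} of a connected rooted graph is the maximum length of a path starting at the root.
A rooted graph of depth $h$ has no path longer than $2h$, as one sees by joining the root to a nearest vertex of the path.

Fix a root $z$ of $H$.
The {\em top} of a block is its vertex nearest to $z$.
Every $v\ne z$ is a non-top vertex of exactly one block, its {\em parent block}, and the top of that block is the {\em parent} of $v$.
This defines a tree on $V(H)$, and the {\em level} of $v$ is its distance from $z$ in this tree.
Let $H_v$ be the subgraph induced by $v$ and its descendants, rooted at $v$.
Let $h(v)$ be its depth, and let $r=h(z)$.
A vertex of level $i$ has $h(v)\le r-i$.
For $s\ge0$, the set
\[
V_s=\{v:h(v)\ge r-s\}
\]
is closed under taking parents, so it is a subtree.
Its {\em leaves} are its members with no child in $V_s$.

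We begin with the condition under which the usual reduction works.
It generalizes the use of $2$-connectivity and high girth in~\cite{GL15}.

\begin{definition}
{\em (Rigidity)}
Let $X_1,\dots,X_p$, $p\ge1$, be disjoint sets of $\Delta$ vertices of $H$ each, and call their members {\em ports}.
A {\em tree gluing} consists of a copy $H^u$ of $H$ for each vertex $u$ of a finite tree,
where for each tree edge $uv$ a port of $H^u$ is identified with a port of $H^v$, and no port is used twice.
The graph $H$ is {\em $\Delta$-rigid} if the sets can be chosen so that, in every tree gluing,
every subgraph isomorphic to $H$ contains $X_j^u$ for at least $p$ pairs $(u,j)$.
\end{definition}

The blocks of a tree gluing are the blocks of its copies.

\begin{lemma}\label{lem:rigid}
If $d$ is sufficiently large and $H$ is $\Delta(d)$-rigid, then \Pack{H} is NP-hard to approximate within $d^\gamma/4$.
\end{lemma}
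\begin{proof}
Apply Lemma~\ref{lem:sparse} to $I$ with $g=2n(H)$.
Take a copy $H^u$ for each $u\in U$.
For $j\in[p]$ and each edge $uv$ of $I_j$, identify a port in $X^u_j$ with a port in $X^v_j$, using no port twice.
The resulting graph $G$ has $\nu_H(G)\ge\alpha(I^*)\ge b\alpha(I)$.

A subgraph $F\cong H$ of $G$ meets at most $2n(H)$ copies, so their indices induce a tree in $I^*$.
Thus $F$ lies in a tree gluing and contains $p$ of the sets $X_j^u$.
Given a packing, let $S_j$ be the set of all $u$ such that $X^u_j$ lies in one member of the packing.
Two vertices of $S_j$ that are adjacent in $I_j$ come from the same member.
So $I_j[S_j]$ is a forest, and $|S_j|\le2\alpha(I_j)\le4b\alpha(I)$.
Summing over $j$ gives $\nu_H(G)\le4b\alpha(I)$, and Lemma~\ref{lem:mis} applies.
\end{proof}

The next three lemmas find rigidity in large blocks, in large degrees, and in graphs with many long arms.
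Throughout, $\Delta\ge3$ and $\beta=\Delta^2$.

\begin{lemma}\label{lem:block}
If some block of $H$ has more than $\beta$ vertices, then $H$ is $\Delta$-rigid.
\end{lemma}
\begin{proof}
Let $Z_1,\dots,Z_p$ be the blocks with the most edges.
Each has more than $\Delta^2$ edges, so we may take $X_j$ to consist of $\Delta$ non-top vertices of $Z_j$.
These sets are disjoint.
An embedding of $H$ in a tree gluing sends each $Z_i$ into a block, and by counting edges, onto some $Z_j^u$.
The $p$ images are distinct.
\end{proof}

\begin{lemma}\label{lem:short}
For all $\Delta$ and $L$ there is $n_0$ with the following property.
Suppose that $n(H)\ge n_0$, all blocks of $H$ have at most $\beta$ vertices, and $H$ has no path longer than $L$.
Then for some connected $\Delta$-rigid graph $F$, there is a polynomial-time reduction from \Pack{F} to \Pack{H} that preserves the optimum.
\end{lemma}
\begin{proof}
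Suppose that $n(H)\ge2\beta$.
A {\em small piece} is a component of $H-v$, for some vertex $v$, with fewer than $\beta$ vertices.
Let $H'$ be obtained by deleting all small pieces.

Let $A$ be an inclusion-maximal small piece, a component of $H-v$.
We claim that $v$ is not deleted.
Otherwise $v$ lies in a small piece $A'$, a component of $H-v'$.
If $v'\notin A$, then $A'$ properly contains $A$.
If $v'\in A$, then $A'$ contains the connected graph $H-A$, and $n(H)<2\beta$.
Both are impossible.
So every component of $H-V(H')$ has fewer than $\beta$ vertices and exactly one neighbor in $H'$, and $H'$ is nonempty and connected.

Given $G$, form $G^+$ by attaching at each vertex $n(H)$ cliques, each with $\beta-1$ new vertices.
Disjoint copies of $H'$ in $G$ extend to disjoint copies of $H$ in $G^+$.
Conversely, in any embedding of $H$ in $G^+$, a vertex sent outside $G$ lies in a small piece.
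Hence $\nu_{H'}(G)=\nu_H(G^+)$.

Repeat the deletion to get $H=F_0,F_1,\dots,F_m$, stopping when $n(F_m)<2\beta$.
Root all these graphs at a vertex of $F_m$.
Each step deletes all vertices of the largest level, so $m\le L$.
If $n_0$ is large enough, there is therefore an $i$ such that $x=n(F_{i+1})$ satisfies $n(F_i)>x+\beta x(x+2\beta)$.
Then $F=F_i$ has maximum degree greater than $x+2\beta$.

Let $z_1,\dots,z_p$ be the vertices of maximum degree in $F$.
The vertices outside $F_{i+1}$ have degree less than $\beta$ and at most one neighbor in $F_{i+1}$.
So we can choose disjoint sets $X_j$, each consisting of $\Delta$ neighbors of $z_j$ outside $F_{i+1}$.
In a tree gluing the ports have degree less than $2\beta$.
Thus an embedding of $F$ sends $z_1,\dots,z_p$ to $p$ vertices of the form $z_j^u$, and it uses all their neighbors.
So $F$ is $\Delta$-rigid.
\end{proof}

\begin{lemma}\label{lem:many}
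Suppose that all blocks of $H$ have at most $\beta$ vertices, $V_s$ has at least $\beta\Delta$ leaves, and $r\ge4\beta^2\sigma$, where $\sigma=s+\beta^3$.
Then $H$ is $\Delta$-rigid.
\end{lemma}
\begin{proof}
We find a set $W$ near the root that every embedding must preserve, and place the ports at a common distance from it.

{\em The set $W$.}
A {\em node} is a vertex or a block.
The {\em branches} at a vertex $v$ are the components of $H-v$, each taken together with $v$ and rooted at $v$.
The branches at a block $Z$ are the components of $H-E(Z)$, each rooted at its vertex in $Z$.
At a node other than the vertex $z$, the branch containing $z$ is the {\em upper} branch.
All remaining branches are {\em lower}.
A node is {\em $\tau$-branching} if it has three branches of depth at least $\tau$.
This notion is defined in the same way in a tree gluing.

For the leaves $y$ of $V_s$, the graphs $H_y$ are disjoint and have depth at least $r-s$.
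Take three leaves and their median in the vertex--block incidence tree.
This node is $\tau$-branching for every $\tau\le r-s$.
For such $\tau$, let $\mu(\tau)$ be the largest number of edges of a $\tau$-branching node, where a vertex has no edges.
The function $\mu$ is non-increasing and takes at most $\beta^2$ values.
So we can fix $\tau$ with
\[
r-\sigma+\beta\le\tau\le r-s\qquad\text{and}\qquad\mu(\tau-\beta)=\mu(\tau).
\]
Call the $\tau$-branching nodes with $\mu(\tau)$ edges {\em marked}, and let $W\neq\emptyset$ be the set of their vertices.
A marked node has a lower branch of depth at least $\tau$, so all vertices of $W$ have level at most $\sigma$.
So do the leaves of $V_s$.
Any two vertices of level at most $\sigma$ are at distance less than $2\beta\sigma$ in $H$.

{\em The ports.}
For a vertex $v$ with $h(v)>0$, take the block containing the first edge of a longest path from $v$ in $H_v$.
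Choose a non-top vertex of this block with the largest value of $h$, and call it the {\em heavy child} of $v$.
Passing to the heavy child decreases $h$ by less than $\beta$.
Starting at a leaf of $V_s$ and following heavy children, we therefore reach level at least $(r-s)/\beta\ge(2\beta+1)\sigma$.
An edge changes the level by at most one, so we reach distance at least $2\beta\sigma$ from $W$.
Stop the first time this happens; the distance is then less than $2\beta\sigma+\beta$.
Among the $\beta\Delta$ leaves, there are $\Delta$, say $y_1,\dots,y_\Delta$, whose stopping vertices $x_1,\dots,x_\Delta$ have the same distance $D$ from $W$.
We take $p=1$ and $X_1=\{x_1,\dots,x_\Delta\}$.
Each $x_i$ has level greater than $\sigma$, so $h(x_i)<\tau-\beta$.

{\em Gluing creates no branching nodes.}
Let $\tau'\in\{\tau-\beta,\tau\}$.
We claim that a $\tau'$-branching node $Z$ of a tree gluing is already $\tau'$-branching in its copy of $H$.
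First, $Z$ is not a port: a port lies in at most two copies, and its lower branches in them have depth less than $\tau'$ and contain no other port.
So the branches at $Z$ are those in its copy, and only those containing a port can have been enlarged.

If $Z$ is contained in no $H_{y_i}$, then a branch containing $x_i$ contains all of $H_{y_i}$, and it already has depth at least $h(y_i)\ge\tau$.
If $Z$ is contained in $H_{y_i}$, then its upper branch contains another $H_{y_j}$ and already has depth at least $\tau$.
At most one lower branch contains a port, and by the choice of heavy children it is a deepest lower branch in $H$.
In the gluing, two lower branches have depth at least $\tau'$, and one of them is unchanged.
So the lower branch with the port, if there is one, also has depth at least $\tau'$ in $H$.
This proves the claim.

{\em Embeddings preserve $W$.}
Let $\varphi$ embed $H$ in a tree gluing, and let $Z$ be marked.
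Take paths of length $\tau$ from the roots of three branches at $Z$, and consider their images.

Suppose that $Z$ is a block.
Then $\varphi(Z)$ lies in a block $Z'$.
The three image paths leave $Z'$ at distinct vertices, after fewer than $\beta$ edges each.
So $Z'$ is $(\tau-\beta)$-branching, and by the claim it has at most $\mu(\tau)$ edges.
Hence $Z'=\varphi(Z)$, the paths use no edge of $Z'$, and $Z'$ is $\tau$-branching.

Suppose that $Z$ is a vertex, so that $\mu(\tau-\beta)=0$.
If two of the image paths began in the same block, then the three would leave that block at distinct vertices.
The block would be $(\tau-\beta)$-branching, contrary to the claim.
So they begin in distinct blocks, and $\varphi(Z)$ is $\tau$-branching.

In both cases, the claim shows that $\varphi(Z)$ is a marked node of some copy.
The sets $W^u$ of different copies are at distance at least $D\ge2\beta\sigma$.
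So $\varphi(W)\subseteq W^u$ for a single $u$, and thus $\varphi(W)=W^u$.
All ports of $H^u$ have distance $D$ from $W^u$, so the vertices within distance $D$ of $W^u$ are the same in the gluing as in $H^u$.
The map $\varphi$ sends the vertices within distance $D$ of $W$ injectively into this set, and hence onto it.
Therefore $\varphi(H)$ contains $X_1^u$.
\end{proof}

The remaining patterns have few long arms, and for them we use the network of Section 3.
In the next lemma, $J$, $M$, $N$, $\lambda$ and $\kappa$ are those of Section 3 for the given $d$, which need not be related to $\beta$.

\begin{lemma}\label{lem:few}
For all $d$, $\beta$ and $\Lambda$ there is $s$ with the following property.
Let $H$ be rooted at a middle vertex of a longest path.
Suppose that all blocks of $H$ have at most $\beta$ vertices, $r\ge s$, and $V_s$ has fewer than $\Lambda$ leaves.
Then from a graph $I$ of maximum degree at most $d$ one can construct in polynomial time a graph $G$ with
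\[
\tfrac12\kappa\,\alpha(I)\le\nu_H(G)\le10\Lambda\kappa\,\alpha(I).
\]
\end{lemma}
\begin{proof}
Let $L$ be the length of the longest path.
Take a path of length $r$ from $z$, and let $v\ne z$ be its last vertex in the block $Z$ of its first edge.
One half of the longest path avoids $v$.
Take the tails of these two paths after their last vertices in $Z$, and join them inside $Z$.
This gives a path of length at least $r+L/2-2\beta$, so
\begin{equation}\label{eq:L}
L\ge2r-4\beta.
\end{equation}

{\em Cutting $H$.}
Put $A=2\beta(M+1)+2\Lambda\lambda$ and $s=\beta+A^{N+1}$.
All but fewer than $2\Lambda$ vertices of $V_s$ have exactly one child in $V_s$.
Starting from $w(N+1)=1$, we can therefore choose integers $w(N),\dots,w(1)$ with
\begin{equation}\label{eq:w}
2\beta(M+1)\,w(a+1)\le w(a)\le A\,w(a+1),
\end{equation}
such that every vertex of $V_s$ with level in $[w(a),w(a)+\lambda)$ has exactly one child in $V_s$.
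Put $w(0)=s-\beta$; the left inequality of Eq.~(\ref{eq:w}) then also holds for $a=0$.

For each label $a\in[N]$, we split $H$ into parts of four kinds.
\begin{itemize}
\parskip=0pt
\item The {\em body} is the union of the parent blocks of the vertices of $V_s$ with levels $1,\dots,w(a)$.
A path in it uses at most $2w(a)$ blocks, so it has length at most $2\beta w(a)$.
\item Let $v_1,\dots,v_m$, $m<\Lambda$, be the vertices of $V_s$ of level $w(a)$.
Each $v_j$ has a unique descendant $v_j'\in V_s$ of level $w(a)+\lambda$.
The $\lambda$ blocks between them form the $j$-th {\em chain}.
\item The $j$-th {\em leg} is $H_{v'_j}$. It has depth at most $r-w(a)$.
\item Everything else lies in {\em twigs} attached to the body and the chains.
A twig is a vertex $v$, its root, together with a component of $H-v$ disjoint from $V_s$.
Twigs have depth at most $r-s+\beta=r-w(0)$, and we give them the label $0$.
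\end{itemize}

{\em The graph $G$.}
Take disjoint copies $J_1,\dots,J_\Lambda$ of $J$, whose vertices are the {\em core} vertices.
Enlarge each of their edges to a clique of order $\beta$, using new vertices.
For each sink of $J$, of label $a$, add a copy of the body for $a$, identifying $v_j$ with that sink in $J_j$.
These cliques and bodies form the {\em frame}.
At each source of label $a$ in $J_j$, attach the $j$-th leg for $a$, if it exists.
At each vertex of the frame, attach a copy of every twig of $H$.

A track whose ends have label $a$ gives a copy of $H$.
It uses the body at the sink, embeds the $j$-th chain in the cliques along the track in $J_j$, and uses the legs at the source and the twigs it needs.
Disjoint tracks give disjoint copies, so Lemma~\ref{lem:tracks} gives the lower bound.

{\em The upper bound.}
Choose a path of length $L$ in each member of a packing.
At most $\Lambda n(J)/M\le5\Lambda\kappa\alpha(I)$ of these paths have more than $M$ core vertices.
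Let $P$ be one of the others.
Since $w(N)>4\beta$, Eq.~(\ref{eq:L}) shows that $P$ does not lie inside one leg or twig.
So it consists of a middle part in the frame and two end parts, each starting at the root of a leg or a twig.
Give an empty end part the label $0$, and let $a$ be the smaller label of the two end parts.
Their total length is at most $2r-w(a)-w(N)$.
By Eq.~(\ref{eq:L}), the middle part has length greater than $w(a)$.

The core vertices cut the middle part into at most $M+1$ subpaths, each inside one clique or one body.
A subpath in a clique, or in a body of label greater than $a$, has length at most $2\beta w(a+1)$.
By Eq.~(\ref{eq:w}), some subpath must therefore lie in a body of label at most $a$.
In particular $a\ge1$, so one end of the middle part is a source of label $a$.
From there, $P$ can enter that body only through a sink of label at most $a$.
The core vertices of $P$ from this source to this sink form an admissible path in $J^\Lambda$.
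By Lemma~\ref{lem:sound} there are at most $5\Lambda\kappa\alpha(I)$ such paths $P$.
\end{proof}

\begin{theorem}\label{thm:all}
For every $C\ge1$ there is $n_0$ such that, for every connected graph $H$ with at least $n_0$ vertices, \Pack{H} is NP-hard to approximate within $C$.
\end{theorem}
\begin{proof}
Choose a large $d$ with $d^\gamma\ge4C$, and put $\Delta=\Delta(d)$, $\beta=\Delta^2$ and $\Lambda=\beta\Delta$.
Choose $d'\ge d$ with $(d')^\gamma\ge20\Lambda C$, and take $s$ from Lemma~\ref{lem:few} for $d'$, $\beta$ and $\Lambda$.
Put $L_0=8\beta^2(s+\beta^3)$, and take $n_0$ from Lemma~\ref{lem:short} for $\Delta$ and $L_0$.
Root $H$ at a middle vertex of a longest path, and use the first of the following cases that applies.

Case 1. Some block has more than $\beta$ vertices.
Apply Lemmas~\ref{lem:block} and~\ref{lem:rigid}.

Case 2. No path is longer than $L_0$.
Apply Lemma~\ref{lem:short}, and then Lemma~\ref{lem:rigid} to the graph $F$.

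In the last two cases, $r\ge L_0/2=4\beta^2(s+\beta^3)$.

Case 3. The tree $V_s$ has at least $\Lambda$ leaves.
Apply Lemmas~\ref{lem:many} and~\ref{lem:rigid}.

Case 4. The tree $V_s$ has fewer than $\Lambda$ leaves.
By Lemma~\ref{lem:few}, approximating \Pack{H} within $C$ approximates the independence number within $20\Lambda C$ on graphs of maximum degree at most $d'$.
This is NP-hard by Lemma~\ref{lem:mis}.
\end{proof}

A maximal packing is an $n(H)$-approximation.
So if P $\ne$ NP, a family of pairwise non-isomorphic connected patterns admits a common constant ratio exactly when it is finite.

\section{Conclusion}
Unless P $=$ NP, the best approximation ratio for \Max{k} tends to infinity with $k$,
and the best ratio for \Pack{H} tends to infinity with the order of the connected graph $H$.

We have not determined the rate of growth.
The function $\log^*$ enters through Lemma~\ref{lem:sets}, and distributions with indistinguishable subsets are known to need a range of tower type~\cite{Jak15}.
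A substantially larger lower bound for paths would thus need a different counter.
For general patterns, it remains to decide which connected graphs have hardness polynomial in their order.
Finally, our reductions need very large $k$, and they give no lower bound for small cases such as \Max{4}.

\end{document}
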